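\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diver}{\mathrm{div}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\head}[1]{\smallskip\noindent\textbf{#1}}

\title{Diverse Data Selection with Optimal Approximation\\ and Near-Exact Fairness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fair Max-Min diversification asks for a set of points that has $k_i$ representatives from each of $m$ groups and whose minimum pairwise distance is as large as possible. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm guarantees more than $\frac12$ of the optimum. We attain the factor $\frac12$ in every metric, while missing the quotas by an additive amount that does not depend on the size of the data, the quotas, or the number of groups. If each point lies in at most $t$ groups, our deterministic polynomial-time algorithm selects at least $k_i-O(\sqrt t)$ points from every group $i$. For every $t\ge2$ this loss is optimal up to a constant factor unless $\mathrm{P}=\mathrm{NP}$, even among algorithms with an arbitrarily poor approximation factor. For disjoint groups, a separate elementary algorithm misses each quota by at most $92$. The best previous bound at factor $\frac12$ was $O(\sqrt{k_i\log m})$.
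\end{abstract}

\section{Introduction}

A small sample of a large dataset should avoid near-duplicates, and it should represent the populations in the data. Moumoulidou, McGregor, and Meliou~\cite{MMM} combined these goals in \emph{fair Max-Min diversification}: select $k_i$ points from each group $i\in[m]$ so that the two closest selected points are as far apart as possible. The groups may overlap. In a table with $t$ sensitive attributes, for example, each record lies in $t$ groups, while the number of groups may be in the thousands.

With one group, a greedy algorithm achieves $\frac12$ of the optimum, and this is best possible~\cite{RRT}. The first open question in~\cite{MMM} is whether the factor $\frac12$ survives the fairness constraints.

\head{Our focus.}
We insist on the factor $\frac12$ and ask how closely the quotas can be met. The \emph{shortfall} of a set $S$ is the largest amount by which it misses a quota. We show that the shortfall achievable in polynomial time is governed by $t$ alone. It is $\Theta(\sqrt t)$ for $t\ge2$, and at most an absolute constant for $t=1$. We do not settle whether this last constant can be zero when $m$ is part of the input, so the question of~\cite{MMM} is answered here only up to a constant number of points per group.

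\subsection*{Contrast with prior work and related problems}

\head{Exact fairness.}
The known algorithms that meet every quota pay for the number of groups or points, in the approximation factor or in the running time (Table~\ref{tab:prior}). Adriaens and Tatti~\cite{AT} improve the factor $\frac1{m+1}$ to $\Omega(\sqrt{\log m}/m)$ when $k=\sum_ik_i\le m$.

\head{Relaxed fairness.}
Addanki et al.~\cite{AMMM} introduced the linear program that we use. They obtained factor $\frac12$ with quotas met in expectation, and factor $\frac16$ with a loss of $O(\sqrt{k_i\log m})$ points in group $i$. The work closest to ours is by Mestre, Trinh, and Wirth~\cite{MTW}, whose tail bound gives this loss at factor $\frac12$, also for overlapping groups. Such a loss reflects the fluctuations of random sampling, and it grows with the quotas. Our algorithms cancel these fluctuations.

\begin{table}[t]
\centering\small
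\begin{tabular}{lllll}
\toprule
Source & Groups & Factor & Loss in group $i$ & Time\\
\midrule
\cite{MMM} & disjoint & $1/(3m-1)$ & $0$ & polynomial\\
\cite{AMMM} & disjoint & $1/(m+1)$ & $0$ & polynomial\\
\cite{Ansari} & disjoint & $1/4$ ($1/2$ if $m=2$) & $0$ & polynomial for fixed $m$\\
\cite{MTW} & disjoint & $1/4$ & $0$ & $2^{O(k)}\mathrm{poly}(n)$\\
\cite{MMM} & overlapping & $1/(3\binom{m}{\lfloor m/2\rfloor}-1)$ & $0$ & polynomial for fixed $m$\\
\cite{MNS} & overlapping & $1/6$ & $0$ & $f(m)\,\mathrm{poly}(n)$\\
\cite{MTW} & overlapping & $1/2$ & $O(\sqrt{k_i\log m})$ & randomized polynomial\\
\midrule
Theorem~\ref{thm:disjoint} & disjoint & $1/2$ & at most $92$ & polynomial\\
Theorem~\ref{thm:main} & overlapping & $1/2$ & $O(\sqrt t)$ & polynomial\\
\bottomrule
\end{tabular}
\caption{Results for general metrics, with $n$ points, each in at most $t$ of the $m$ groups.}
\label{tab:prior}
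\end{table}

\head{Outline of contributions.}
All our algorithms are deterministic, and $m$ and $t$ are part of their input.
\begin{itemize}[itemsep=1pt,topsep=2pt]
\item For disjoint groups, we give a $\frac12$-approximation with shortfall at most $92$. For any fixed $\epsilon>0$, it also fills at least $(1-\epsilon)k$ of the $k$ requested places (Section~\ref{sec:disjoint}).
\item Our main result is a $\frac12$-approximation with shortfall $O(\sqrt t)$ for overlapping groups. It follows from a general rounding theorem for independent sets (Sections~\ref{sec:sparse} and~\ref{sec:refresh}).
\item We show that, for every $t\ge2$, shortfall $\Omega(\sqrt t)$ is necessary for any positive approximation factor, unless $\mathrm{P}=\mathrm{NP}$ (Section~\ref{sec:lower}).
\end{itemize}

\section{Background and Definitions}\label{sec:background}

\head{Problem definition.}
The input is a set $\cU$ of $n\ge2$ points, a pseudometric $d$, groups $\cU_1,\dots,\cU_m$ that cover $\cU$, and integer quotas $0\le k_i\le|\cU_i|$. Each point is in at most $t$ groups. The diversity $\diver(S)$ is the minimum distance between distinct points of $S$, and is infinite if $|S|\le1$. A set $S$ has shortfall at most $b$ if
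\[
|S\cap\cU_i|\ge k_i-b\qquad\text{for all }i\in[m].
\]
It is \emph{fair} if this holds with $b=0$. For disjoint groups, surplus points can be discarded, so this is equivalent to requiring exactly $k_i$ points. Let $\ell^*$ be the largest diversity of a fair set. We assume $\ell^*<\infty$, since sets of size at most one can be checked directly. An \emph{$\alpha$-approximation with shortfall $b$} returns a set of diversity at least $\alpha\ell^*$ and shortfall at most $b$.

\head{Approximability.}
A constant shortfall $b$ does not help to beat $\frac12$; see also~\cite{AMMM}. To decide whether a graph has an independent set of size $r$, take $b+1$ disjoint copies of it as one group with quota $(b+1)r$. Put adjacent vertices at distance $1$ and all other pairs at distance $2$. If the answer is yes, then $\ell^*=2$. An approximation with $\alpha>\frac12$ then returns an independent set of size at least $(b+1)r-b$, which has $r$ vertices in some copy.

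\head{Notation.}
In a graph, $N(v)$ and $N[v]$ are the open and closed neighborhoods of $v$. We write $x(W)=\sum_{v\in W}x_v$. The indicator vector of $W$ is $\one_W$, and $e_v=\one_{\{v\}}$. Inequalities between vectors are coordinatewise, and a scalar added to a vector is added to each coordinate. All input vectors and matrices are rational.

\head{The ball LP.}
For a guess $\gamma$, let $G_\gamma$ be the graph on $\cU$ that joins distinct points at distance less than $\gamma/2$. Its independent sets have diversity at least $\gamma/2$. The linear program of~\cite{AMMM} is
\begin{equation}\label{eq:lp}
x\ge0,\qquad x(N[v])\le1\quad(v\in\cU),\qquad x(\cU_i)\ge k_i\quad(i\in[m]).
\end{equation}
If $\gamma=\ell^*$, the triangle inequality shows that each $N[v]$ contains at most one point of an optimal set. The program is then feasible. Since $\ell^*$ is a pairwise distance, we can try all guesses. Our task is therefore to round a solution $x$ to an independent set with almost $x(\cU_i)$ points in each group.

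\section{Approximating Diversity: Disjoint Groups}\label{sec:disjoint}

\subsection{Rounding by Shifting Mass}

\head{Algorithm and intuition.}
The algorithm \textsc{Fair-Shift} takes a graph $G$ on $\cU$ and masses $x\ge0$ with $x(N[v])\le1$ for all $v$. It credits a vertex with $x_v(2-x(N[v]))$, which is initially at least $x_v$. Although this credit is quadratic, it changes linearly when mass moves along the edges of an induced matching. A large induced matching therefore lets us eliminate a vertex without changing the total credit of any group. If we find no large matching, then some group has few conflicts. We prepare that group and later remove it from the graph, at a constant cost to itself and at no cost to the others.

Formally, we maintain a graph $H$, initially $G$, from which vertices are deleted and to which edges are added. The \emph{load} of $v$ is $\lambda_v=x(N_H(v))$. Each group is first \emph{active}, then \emph{waiting}, and then \emph{finished}. Vertices inherit the status of their group, and finished groups have no vertices in $H$. Define
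\[
\val(v)=\begin{cases}x_v(2-\lambda_v-x_v)&\text{if $v$ is active,}\\ x_v(2-\lambda_v)&\text{if $v$ is waiting,}\end{cases}
\qquad
\Phi_i=\sum_{v}\val(v),\qquad E_i=\sum_{v}x_v\lambda_v,
\]
where the sums run over the vertices of $H$ in $\cU_i$. We maintain two invariants.
\begin{enumerate}[label=(I\arabic*),itemsep=1pt,topsep=2pt]
\item Every unfinished group has $\Phi_i$ at least its initial mass.
\item Every waiting group has $E_i\le24$, and its vertices have mass at most $\frac12$.
\end{enumerate}
Lowering loads preserves both. Before each step, we delete vertices of nonpositive value, one at a time, until none remain. This also preserves the invariants, and it ensures that all loads are below $2$.

Let $a$ and $p$ be the numbers of active and waiting groups. The invariants involve $r=a+2p$ \emph{tracked quantities}: $\Phi_i$ for each unfinished group and $E_i$ for each waiting group. While $a+p>0$, we apply Lemma~\ref{lem:active} if $7p\le a$, and Lemma~\ref{lem:waiting} otherwise.

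\begin{lemma}\label{lem:active}
If $7p\le a$, we can bring some mass to zero or make an active group waiting, while preserving the invariants.
\end{lemma}

\begin{proof}
Find an inclusion-maximal induced matching $M$ among the active vertices.

Suppose $|M|>r$. For each $e=uv\in M$, add $z_e$ to $x_u$ and subtract it from $x_v$. For a matched vertex $u$, the sum $x_u+\lambda_u$ does not change. For any other vertex, the mass does not change and the load is affine in $z$. Hence all tracked quantities are affine in $z$, and some direction $z\ne0$ preserves all of them. Move in this direction until a mass reaches zero.

Suppose $|M|\le r$, so that $|M|\le9a/7$. Let $Z$ be the union of the open neighborhoods of the matched vertices. It contains the matched vertices, and $x(Z)\le4|M|$. By maximality, every edge between active vertices meets $Z$. The sum of $x_ux_v$ over these edges is thus at most $\sum_{w\in Z}x_w\lambda_w\le8|M|$. By (I2), the same sum over edges between an active and a waiting vertex is at most $24p$. Therefore
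\[
\sum_{i\text{ active}}E_i\le16|M|+24p\le24a.
\]
Choose an active group with $E_i\le24$, make it waiting, and replace each of its masses by $\min(x_v,\frac12)$. Loads only decrease. Even at the old loads, no value decreases. This is clear when $x_v\le\frac12$, and otherwise it follows from
\[
x_v(2-\lambda_v-x_v)\le(1-\lambda_v/2)^2\le1-\lambda_v/2.\qedhere
\]
\end{proof}

Call a waiting vertex \emph{full} if its mass is $\frac12$. Call a waiting group \emph{ready} if its non-full vertices have total value at most $225/16$.

\begin{lemma}\label{lem:waiting}
If $7p>a$, we can find a ready group, or bring the mass of a non-full waiting vertex to $0$ or $\frac12$ while preserving the invariants.
\end{lemma}

\begin{proof}
Let $Y$ be the set of non-full waiting vertices. Build an independent set $I\subseteq Y$ greedily, in order of nondecreasing load.

If we change only masses in $I$, the loads in $I$ stay fixed, so all tracked quantities are affine in these masses. If $|I|>r$, we move in a nonzero direction that preserves them until a mass reaches $0$ or $\frac12$.

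Otherwise $|I|\le r<9p$. Every $u\in Y$ lies in $N_H[v]$ for some $v\in I$ with $\lambda_v\le\lambda_u$. Hence
\[
\sum_{u\in Y}\val(u)\le\sum_{v\in I}\Bigl(\frac12+\lambda_v\Bigr)(2-\lambda_v)\le\frac{25}{16}|I|\le\frac{225}{16}\,p,
\]
and some waiting group is ready.
\end{proof}

\head{Finishing a group.}
When Lemma~\ref{lem:waiting} finds a ready group $i$, let $W$ be its set of full vertices. Remove one endpoint of each edge inside $W$, and store the remaining independent set $W_i$. A vertex has at most three neighbors in $W_i$, since its load is below $2$. For $b=1,2,3$, let $V_b$ consist of the vertices of $H$ outside $\cU_i$ with exactly $b$ neighbors in $W_i$.

Scan $V_b$ in order of nonincreasing mass and cut it into \emph{bundles}, closing a bundle as soon as its mass reaches $b/2$. There are at most $2x(V_b)/b+1$ bundles. Since the last vertex of a bundle is its lightest, removing any one vertex from a bundle leaves mass below $b/2$. Turn every bundle into a clique, and delete group $i$ from $H$. A vertex of $V_b$ loses load at least $b/2$ and gains less than $b/2$. No load increases, so the invariants hold.

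\head{Output.}
When all groups are finished, visit them in reverse order of finishing. For group $i$, add to $S$ every vertex of $W_i$ that has no neighbor in $S$. Here adjacency refers to $H$ just before $i$ was finished.

\head{Running-time analysis.}
Full vertices keep their mass until they are deleted. There are thus at most $2n$ steps that move along a direction, and at most $2m$ changes of status. To keep the numbers short, we round all masses down to multiples of $1/(8n^2)$, initially and after each move. Rounding preserves (I2) and fullness, and it lowers each value by at most $2/(8n^2)$. Over the whole run, (I1) is weakened by at most $(2n+1)/(4n)\le\frac34$. The running time is polynomial.

\begin{theorem}\label{thm:shift}
Let the vertices of a graph $G$ be partitioned into $\cU_1,\dots,\cU_m$, and let $x\ge0$ satisfy $x(N[v])\le1$ for all $v$. Then \textsc{Fair-Shift} finds in polynomial time an independent set $S$ with $|S\cap\cU_i|>x(\cU_i)-93$ for all $i$.
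\end{theorem}

\begin{proof}
Edges between surviving vertices are never removed. By reverse induction, after group $i$ is visited, $S$ is independent in $H$ as it was just before $i$ was finished. In particular, the output is independent in $G$.

Consider the moment when $i$ is finished, with the masses and loads of that moment. Put $R=\sum_{w\in W}\lambda_w$, so that $R\le2E_i\le48$. If $W$ spans $e$ edges, then $R\ge e+\sum_bx(V_b)$. The vertices selected from groups finished later include at most one vertex per bundle. A selected vertex of $V_b$ excludes $b$ vertices of $W_i$. Therefore
\[
|S\cap\cU_i|\ge|W|-e-\sum_{b=1}^3\bigl(2x(V_b)+b\bigr)\ge|W|-2R-6.
\]
Since the group is ready, $\Phi_i\le|W|-R/2+225/16$. It follows that $|S\cap\cU_i|\ge\Phi_i-78-225/16$. Now use (I1) and $78+225/16+3/4<93$.
\end{proof}

\subsection{Filling Almost All Places}

An additive bound says little about small quotas. We complement it with a local search that never lowers the count of any group.

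\begin{theorem}\label{thm:disjoint}
For disjoint groups and any $\epsilon\in(0,1)$, we can find in time $n^{O(1/\epsilon)}$ a set $S$ with
\[
\diver(S)\ge\ell^*/2,\qquad k_i-92\le|S\cap\cU_i|\le k_i\ \text{ for all }i,\qquad |S|\ge(1-\epsilon)k.
\]
\end{theorem}

\begin{proof}
For each guess $\gamma$ for which \eqref{eq:lp} is feasible, apply Theorem~\ref{thm:shift} and discard surplus points. The bounds on the groups hold by integrality. Then repeatedly enlarge $S$ by exchanges that add and remove at most $1/\epsilon$ points each, keep $S$ independent, exceed no quota, and lower no group's count. Return the result of the largest guess that reaches size $(1-\epsilon)k$. It suffices to show that the guess $\gamma=\ell^*$ does so.

Let $P$ be an optimal set with exactly $k_i$ points in group $i$, and suppose $|S|<(1-\epsilon)k$. Choose a group-preserving injection $\sigma:S\to P$ that fixes $S\cap P$. A point $s\in S\setminus P$ has at most one neighbor in $P$. If it has one, call that neighbor the \emph{parent} of $\sigma(s)$. The points of $P\setminus\sigma(S)$ have no parents, so they are the roots of more than $\epsilon k$ disjoint trees. One of these trees, $T$, has fewer than $1/\epsilon$ points.

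Replace $\sigma^{-1}(T)$ by $T$. The tree $T$ is disjoint from $S$, and every $s\in S$ with a neighbor in $T$ has $\sigma(s)\in T$. The new set is therefore independent. The group of the root was below its quota and gains one point, and the other counts do not change. So an exchange exists.
\end{proof}

\head{Connections to prior art.}
Shifting mass in a quadratic form goes back to Motzkin and Straus~\cite{MS}, and moving in the kernel of the tracked quantities goes back to Beck and Fiala~\cite{BF}. The local search follows the pattern of Hurkens and Schrijver~\cite{HS}. Similar exchange trees appear in~\cite{MNS}.

\section{Generalizing to Overlapping Groups}

When groups overlap, the points of one group cannot be removed without harming others, so we need a different method. We first round vectors whose neighborhood masses are at most $\frac18$. We then use this as a subroutine to handle neighborhood masses up to $1$, which is what the factor $\frac12$ requires. The one external tool is the recent algorithmic solution of the Koml\'os problem.

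\begin{theorem}[Guo, Fang, and Lu~\cite{GFL}; Li~\cite{Li}]\label{thm:komlos}
There are an absolute constant $K$ and a deterministic polynomial-time algorithm that, given vectors $b_1,\dots,b_N$ of Euclidean norm at most $1$, finds signs $\chi_j\in\{-1,1\}$ with $\|\sum_j\chi_jb_j\|_\infty\le K$.
\end{theorem}

Call a matrix \emph{$\beta$-bounded} if its columns have Euclidean norm at most $\beta$. Such a matrix $B$ satisfies $\|Bz\|_2\le\beta\|z\|_1$.

\subsection{Rounding with Light Neighborhoods}\label{sec:sparse}

The first lemma is the bit-by-bit rounding of Lov\'asz, Spencer, and Vesztergombi~\cite{LSV}.

\begin{lemma}\label{lem:linear}
Given $w\in[0,1]^N$ and a $\beta$-bounded matrix $B$, we can find in polynomial time a set $X\subseteq\supp(w)$ with $\|B(\one_X-w)\|_\infty\le(K+1)\beta$.
\end{lemma}

\begin{proof}
Round $w$ down to multiples of $2^{-J}$, where $2^J\ge N$. The error is at most $\beta$. For $j=J,\dots,1$, change each odd multiple of $2^{-j}$ by $\pm2^{-j}$, with signs from Theorem~\ref{thm:komlos}. Step $j$ adds error at most $K\beta2^{-j}$.
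\end{proof}

\begin{lemma}\label{lem:sparse}
There is an absolute constant $K_1$ with the following property. Given a graph, a vector $y\ge0$ with $y(N[v])\le\frac18$ for all $v$, and a $\beta$-bounded matrix $B$, we can find in polynomial time an independent set $X\subseteq\supp(y)$ with $\|B(\one_X-y)\|_\infty\le K_1\beta$.
\end{lemma}

\begin{proof}
Scale so that $\beta=1$. Fix an integer $h\ge1$ with $\sum_{j>h}4K2^{-j/2}\le\frac18$, and put $q=2^h$.

\emph{Reducing the degrees.}
Round $y$ down to multiples of $2^{-J}$, where $J>h$ and $2^J$ is at least the number of vertices. This changes each coordinate of $By$ by at most $1$. We perform steps $j=J,\dots,h+1$. Before step $j$, the entries of $y$ are multiples of $2^{-j}$, and $y(N[v])\le\frac14$ for all $v\in\supp(y)$. In particular, $|N[v]\cap\supp(y)|\le2^j$ for these $v$.

For each $u$ such that $y_u$ is an odd multiple of $2^{-j}$, append the vector $2^{-\lceil j/2\rceil}\one_{N[u]\cap\supp(y)}$ to column $u$ of $B$. The resulting columns have norm at most $2$. Obtain signs $\chi_u$ from Theorem~\ref{thm:komlos}, and add $\chi_u2^{-j}$ to $y_u$. Each coordinate of $By$ changes by at most $2K2^{-j}$. For $v\in\supp(y)$, the appended coordinate $v$ shows that $y(N[v])$ changes by at most $4K2^{-j/2}$. The support only shrinks, so the choice of $h$ maintains the bound $\frac14$.

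After these steps, delete the vertices outside the support. Every closed neighborhood now has at most $q$ vertices and mass at most $\frac14$. The error so far is at most $1+2K$.

\emph{Rounding the remaining graph.}
Greedily partition the vertices into at most $q^2$ classes so that vertices of one class have disjoint closed neighborhoods. Start with $w=y$, and process the classes in turn. For each $v$ in the current class we choose $\xi_v\in\{0,1\}$, with $\xi_v=0$ if $w_v=0$. We multiply $w_u$ by $(1-\xi_v)/(1-w_v)$ for every unprocessed neighbor $u$ of $v$, and then replace $w_v$ by $\xi_v$. By induction, every unprocessed vertex satisfies
\[
w_u\le\frac{y_u}{\prod_{v\in N(u)}(1-2y_v)}\le\frac{y_u}{1-2y(N(u))}\le2y_u\le\frac12 .
\]
Processing a class changes $w$ by $\sum_v(\xi_v-w_v)z_v$, where
\[
z_v=e_v-\frac1{1-w_v}\sum_{u\in N(v)\text{ unprocessed}}w_ue_u,\qquad\|z_v\|_1\le2.
\]
Choose the $\xi_v$ by Lemma~\ref{lem:linear}, applied to the columns $Bz_v$. Each class adds error at most $2(K+1)$. At the end, $w=\one_X$ for a set $X$. Selecting a vertex permanently sets the weights of its unprocessed neighbors to zero, so $X$ is independent. Take $K_1=1+2K+2q^2(K+1)$.
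\end{proof}

\subsection{Fair-and-Diverse Selection with Shortfall $O(\sqrt t)$}\label{sec:refresh}

We are given a graph $G$ on $n\ge2$ vertices, a vector $x\ge0$ with $x(N[v])\le1$ for all $v$, and a $1$-bounded matrix $A$ with nonnegative entries. We seek an independent set $S$ with $A\one_S\ge Ax-O(1)$.

\head{Algorithm and intuition.}
One could apply Lemma~\ref{lem:sparse} repeatedly and keep every selected point, but the errors of the rounds would add up. Our algorithm, \textsc{Fair-Refresh}, lets new points evict old ones. Each round replaces a fixed fraction of the solution, so the errors of earlier rounds fade.

The difficulty is a \emph{crowded} vertex, one with many neighbors in the current solution. Inserting it would be too large a change to balance, so we skip it, and its groups lose some mass. However, within every group, a vertex has on average at most one selected vertex in its closed neighborhood. A group with crowded vertices must therefore have far more mass on \emph{free} vertices, which have none. Free mass fades no faster than the loss does, so a final round on the free vertices repays the loss. To make the losses of all rounds summable, the threshold for being crowded grows with the distance from the last round.

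The rounds count down from $T=\lceil32\ln n\rceil^3$ to $1$. We start with $S_T=\emptyset$, and round $s$ turns the independent set $S_s$ into $S_{s-1}$. Put
\[
D_s=\lceil2s^{2/3}\rceil,\qquad\rho_s=\frac1{8(D_s+1)}.
\]
A vertex $v$ is \emph{free} at time $s\ge0$ if $N[v]\cap S_s=\emptyset$. It is \emph{crowded} at time $s\ge1$ if $|N[v]\cap S_s|>D_s$. Let $f_s$ agree with $x$ on the free vertices and be zero elsewhere. Define $g_s$ in the same way for the crowded vertices. Let $L$ be the nonnegative matrix with
\[
(Lz)_v=x_v\,z(N[v]).
\]
The hypothesis on $x$ gives $Lx\le x$ and $\|Lz\|_1\le\|z\|_1$.

\head{Round $s$.}
\begin{enumerate}[itemsep=2pt,topsep=2pt]
\item Create two kinds of \emph{moves}. Each move $\mu$ has a weight, a set of victims, and vectors $\delta_\mu$ and $c_\mu$.
\begin{itemize}[itemsep=1pt]
\item For each vertex $v$ that is not crowded, the \emph{insertion} of $v$ has weight $x_v$ and victims $N[v]\cap S_s$. Its vector $\delta_\mu$ is $e_v-\one_{N[v]\cap S_s}$. Its vector $c_\mu$ agrees with $f_s$ on $N[v]$ and is zero elsewhere.
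\item For each $u\in S_s$, the \emph{deletion} of $u$ has weight $1-(x-g_s)(N[u])\ge0$ and the single victim $u$. Its vectors are $\delta_\mu=-e_u$ and $c_\mu=0$.
\end{itemize}
\item Form a graph on the moves. Two moves are adjacent if they share a victim or insert vertices adjacent in $G$.
\item Let $y_\mu$ be $\rho_s$ times the weight of $\mu$. Apply Lemma~\ref{lem:sparse} to this graph, the vector $y$, and the matrix whose column $\mu$ is the concatenation $(A\delta_\mu,\,AL\delta_\mu,\,Ac_\mu)$.
\item Obtain $S_{s-1}$ by removing the victims of the selected moves and then adding the vertices that they insert.
\end{enumerate}

\head{Final round.}
Apply Lemma~\ref{lem:sparse} to $G$, the vector $f_0/8$, and the matrix $A$. If it returns $X_0$, output $S=S_0\cup X_0$.

\head{Analysis of one round.}
Put $\epsilon_s=3K_1(D_s+1)$.

\begin{lemma}\label{lem:round}
Round $s$ is well defined, $S_{s-1}$ is independent, and
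\begin{align}
A\one_{S_{s-1}}&\ge(1-\rho_s)A\one_{S_s}+\rho_sA(x-g_s)-\epsilon_s,\label{eq:count}\\
AL\one_{S_{s-1}}&\le(1-\rho_s)AL\one_{S_s}+\rho_sAx+\epsilon_s,\label{eq:cover}\\
Af_{s-1}&\ge(1-\rho_s)Af_s-\epsilon_s.\label{eq:free}
\end{align}
\end{lemma}

\begin{proof}
The moves that have a given $u\in S_s$ as a victim have total weight exactly $1$. Each move has at most $D_s$ victims, and the insertions of vertices in any $N[v]$ have total weight at most $1$. The closed neighborhood of a move thus has weight at most $D_s+1$, so its $y$-mass is at most $\frac18$. Moreover, $\|L\delta_\mu\|_1\le\|\delta_\mu\|_1\le D_s+1$ and $\|c_\mu\|_1\le1$. The matrix in step~3 is therefore $3(D_s+1)$-bounded, and Lemma~\ref{lem:sparse} returns a set $X$ of moves with error at most $\epsilon_s$.

The inserted vertices are pairwise nonadjacent, and all their neighbors in $S_s$ are removed. Hence $S_{s-1}$ is independent. No victim is removed twice, so
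\[
\one_{S_{s-1}}=\one_{S_s}+\sum_{\mu\in X}\delta_\mu,
\qquad\text{while}\qquad
\sum_\mu y_\mu\delta_\mu=\rho_s(x-g_s-\one_{S_s}).
\]
The first block of the matrix now gives \eqref{eq:count}. The second block gives \eqref{eq:cover}, because $L(x-g_s)\le x$ and $A\ge0$.

A free vertex stays free unless a vertex of its closed neighborhood is inserted. Thus $f_{s-1}\ge f_s-\sum_{\mu\in X}c_\mu$. Also $\sum_\mu y_\mu c_\mu\le\rho_sf_s$, since $x(N[v])\le1$ for all $v$. The third block gives \eqref{eq:free}.
\end{proof}

\head{Analysis of the whole algorithm.}
We now combine the three inequalities over all rounds.

\begin{theorem}\label{thm:round}
There is an absolute constant $C$ with the following property. Let $G$ be a graph, let $x\ge0$ satisfy $x(N[v])\le1$ for all $v$, and let $A$ be a nonnegative matrix whose columns have Euclidean norm at most $1$. Then \textsc{Fair-Refresh} finds in polynomial time an independent set $S$ with $A\one_S\ge Ax-C$.
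\end{theorem}

\begin{proof}
The algorithm makes $O(\log^3n)$ calls to Lemma~\ref{lem:sparse}, each on at most $2n$ vertices, so it runs in polynomial time. The set $X_0$ is independent and consists of free vertices. It is therefore disjoint from $S_0$, and $S$ is independent.

Let $\pi_s=\prod_{r=1}^s(1-\rho_r)$, with $\pi_0=1$. Since $\rho_r\ge r^{-2/3}/32$, we have $\pi_s\le\exp(-s^{1/3}/32)$. Hence $\pi_T\le1/n$, and
\[
\Gamma=\sum_{s=1}^\infty\pi_{s-1}\epsilon_s
\]
is a finite absolute constant.

Multiply the inequalities of round $r$ by $\pi_{r-1}$, and note that $\rho_r\pi_{r-1}=\pi_{r-1}-\pi_r$. Sum \eqref{eq:count} over $1\le r\le T$, sum \eqref{eq:cover} over $s<r\le T$, and sum \eqref{eq:free} over $1\le r\le s$. The sums telescope. As $S_T=\emptyset$, we obtain, for $1\le s\le T$,
\begin{align}
A\one_{S_0}&\ge(1-\pi_T)Ax-\sum_{r=1}^T\rho_r\pi_{r-1}Ag_r-\Gamma,\label{eq:countsum}\\
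\pi_sA(L\one_{S_s}-x)&\le\Gamma,\label{eq:coversum}\\
\pi_sAf_s&\le Af_0+\Gamma.\label{eq:freesum}
\end{align}

The number $|N[v]\cap S_s|-1$ equals $-1$ if $v$ is free, is at least $D_s$ if $v$ is crowded, and is nonnegative otherwise. Multiplying by $x_v$ gives $L\one_{S_s}-x\ge D_sg_s-f_s$. Together with \eqref{eq:coversum} and \eqref{eq:freesum}, this yields
\[
D_s\pi_sAg_s\le Af_0+2\Gamma.
\]
Since $\rho_s\pi_{s-1}=\pi_s/(8D_s+7)$ and $\sum_{s\ge1}D_s^{-2}\le\frac14\sum_{s\ge1}s^{-4/3}\le1$, the total loss from crowded vertices satisfies
\begin{equation}\label{eq:debt}
\sum_{s=1}^T\rho_s\pi_{s-1}Ag_s\le\sum_{s=1}^T\frac{Af_0+2\Gamma}{8D_s^2}\le\frac18Af_0+\frac\Gamma4 .
\end{equation}
The final round gives $A\one_{X_0}\ge\frac18Af_0-K_1$. All entries of $A$ and $x$ are at most $1$, so $\pi_TAx\le1$. Combining these facts with \eqref{eq:countsum} and \eqref{eq:debt}, we conclude that
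\[
A\one_S\ge Ax-\Bigl(1+\frac54\Gamma+K_1\Bigr).\qedhere
\]
\end{proof}

\head{Final diversification result.}

\begin{theorem}\label{thm:main}
If each point belongs to at most $t$ groups, fair Max-Min diversification has a deterministic polynomial-time $\frac12$-approximation with shortfall $O(\sqrt t)$. The hidden constant is absolute.
\end{theorem}

\begin{proof}
Let $\gamma$ be the largest pairwise distance for which \eqref{eq:lp} has a solution $x$. Then $\gamma\ge\ell^*$. Let $A$ be the incidence matrix of groups and points, divided by $\lceil\sqrt t\,\rceil$. Theorem~\ref{thm:round} gives an independent set $S$ of $G_\gamma$ with $|S\cap\cU_i|\ge k_i-C\lceil\sqrt t\,\rceil$ for all $i$. Its diversity is at least $\gamma/2$.
\end{proof}

\subsection{A Matching Lower Bound}\label{sec:lower}

We adapt the Hadamard construction of Charikar, Newman, and Nikolov~\cite{CNN}. We use the following result~\cite{Feige}. Consider CNF formulas in which each clause has three distinct variables and each variable is in five clauses. For some constant $\eta\in(0,1)$, it is NP-hard to distinguish satisfiable formulas from those in which every assignment falsifies at least an $\eta$ fraction of the clauses.

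\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that, for every $t\ge2$ and $\alpha>0$, there is no polynomial-time $\alpha$-approximation with shortfall $c\sqrt t$, unless $\mathrm{P}=\mathrm{NP}$.
\end{theorem}

\begin{proof}
Put $c=\sqrt{\eta/30}$. Our points are partitioned into \emph{sites}. The distance is $0$ within a site and $1$ between sites. A set has positive diversity exactly when it has at most one point per site. We show that it is NP-hard to distinguish instances in which some such set is fair from instances in which every such set has shortfall above $c\sqrt t$.

For $2\le t\le4$ we have $c\sqrt t<1$, and we reduce from perfect three-dimensional matching. The points are the triples, and the first coordinate gives the site. Each value of the second or third coordinate defines a group with quota $1$. The fair sets of positive diversity are exactly the perfect matchings.

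For $t\ge5$, let $h$ be the power of two with $t/10<h\le t/5$. Take $h$ disjoint copies of a formula. In each copy, every variable has a site with two points, one per truth value. Every clause has a site with seven points, one per satisfying assignment of its variables.

Fix an occurrence $e$ of a variable in a clause, and a copy $j$. Let $Q_{e,j}(+1)$ consist of the clause's points that set the variable to true, together with the variable's false point. Let $Q_{e,j}(-1)$ consist of the other points of these two sites. If $S$ has exactly one point per site, then
\[
|S\cap Q_{e,j}(\pm1)|=1\pm z_{e,j}\qquad\text{for some }z_{e,j}\in\{-1,0,1\},
\]
and $z_{e,j}=0$ exactly when the two chosen points agree on the variable.

Fix an $h\times h$ Hadamard matrix. For each $e$, and each vector $\sigma$ that is a row of this matrix or the negative of a row, create the group $\bigcup_{j}Q_{e,j}(\sigma_j)$ with quota $h$. Each point is in at most $5h\le t$ groups. A set with one point per site has $h+\langle\sigma,z_e\rangle$ points in this group, where $z_e=(z_{e,j})_{j\le h}$.

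A satisfying assignment gives a set with all $z_e=0$, which is fair. In the other case, take any set of positive diversity and extend it to one point per site. This does not increase its shortfall. In each copy, at least an $\eta/3$ fraction of the occurrences have $z_{e,j}\ne0$. So some $e$ has $\|z_e\|_2^2\ge\eta h/3$. By orthogonality, the average of $\langle\sigma,z_e\rangle^2$ over the rows is $\|z_e\|_2^2$. Some group therefore misses its quota by at least $\sqrt{\eta h/3}>c\sqrt t$.
\end{proof}

\section{Related Work}

For Euclidean spaces of fixed dimension, algorithms that lose an $\epsilon$ fraction of each quota are given in~\cite{AMMM,Kurkure}. Our results need no geometric assumption.

Our rounding theorems also bear on fair representation by independent sets, studied by Aharoni et al.~\cite{Aharoni}. In a graph of maximum degree $\Delta$ whose vertices are partitioned into classes $V_i$, Haxell's theorem~\cite{Haxell} yields an independent set with $\lfloor|V_i|/(2\Delta)\rfloor$ vertices in each class. For chordal graphs the denominator can be improved to $\Delta+1$; see~\cite{Aharoni}. With $x_v=1/(\Delta+1)$, Theorem~\ref{thm:shift} finds more than $|V_i|/(\Delta+1)-93$ vertices per class in every graph. Theorem~\ref{thm:round} extends this to overlapping classes, with loss $O(\sqrt t)$. Disjoint cliques show that the coefficient $1/(\Delta+1)$ is best possible.

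The idea behind \textsc{Fair-Refresh} is related to the random-order rounding of~\cite{AMMM}, which keeps a point if it comes first in its neighborhood. Read backwards, that rule lets each arriving point evict its neighbors. Working in this reversed order is what makes the rounding errors decay.

\section{Summary and Future Directions}

The optimal factor $\frac12$ for Max-Min diversification is compatible with any number of fairness constraints, at an additive cost that depends only on how many groups a point can belong to. For $t\ge2$, the cost is $\Theta(\sqrt t)$ unless $\mathrm{P}=\mathrm{NP}$. Three questions remain.

\head{Exact quotas for disjoint groups.}
Can the shortfall in Theorem~\ref{thm:disjoint} be reduced to zero? Rounding \eqref{eq:lp} cannot achieve this, because its integrality gap under exact fairness is $4$~\cite{MTW}.

\head{Constants and running time.}
We have not optimized the constant $92$, and the constant in Theorem~\ref{thm:main} is very large. Small constants and a running time nearly linear in $n$ would be needed for practical use.

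\head{Upper quotas.}
Theorem~\ref{thm:round} is one-sided, which matches the model of overlapping groups in~\cite{MMM}. A two-sided version would also cover the upper quotas considered in~\cite{MNS}.

\end{document}
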